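\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\ep}{\epsilon}
\newcommand{\les}{\lesssim}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\dv}{div}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\title[Skew mean curvature flow]{A short proof of small data local well-posedness for the skew mean curvature flow in $d\geq 2$ dimensions}
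\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 35Q55; Secondary: 53E10.}
\keywords{Skew mean curvature flow, local well-posedness, low regularity, energy method}

\begin{document}

\begin{abstract}
Huang and Tataru proved that the skew mean curvature flow of $d$ dimensional submanifolds of $\R^{d+2}$, $d\geq2$, is locally well-posed for small data with mean curvature in $H^s$, $s>d/2$. We give a short proof of this theorem. In heat coordinates the flow is a single equation for the immersion. We solve it using two estimates, both proved by integration by parts: an energy bound of integer order, and an $L^2$ bound for the difference of two solutions. No normal frame, constraint equations or local smoothing are needed. The parabolic and local energy bounds of Huang and Tataru are deduced afterwards, as properties of the solution.
\end{abstract}

\maketitle
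\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The skew mean curvature flow (SMCF) moves a submanifold of codimension two by its mean curvature vector, turned through a right angle. It is a quasilinear Schr\"odinger evolution. Huang and Tataru \cite{HT2} showed that it is locally well-posed for small rough data in every dimension $d\geq2$. This article gives a simpler proof of their theorem, for the same data and in the same coordinates.

\subsection{The (SMCF) equations}
For an immersion $F:\R^d\to\R^{d+2}$, let $g$ be the induced metric, $\la$ the second fundamental form, $H$ the mean curvature vector, and $J$ the positive rotation by $\pi/2$ in the normal plane. The flow is
\begin{equation}\label{smcf}
(\p_tF)^\perp=JH,\qquad F(0)=F_0 .
\end{equation}
For $d=1$ this is the vortex filament equation, and for $d\geq2$ it models vortex membranes.

Smooth compact solutions were constructed by Song and Sun \cite{SS} and by Song \cite{So}, who also proved uniqueness. Li \cite{Li} studied perturbations of planes. The low regularity theory is due to Huang and Tataru, who treated small data for $d\geq4$ in \cite{HT1}, small data for $d\geq2$ in \cite{HT2}, and large data in \cite{HT3}. Dispersive methods have since reached lower regularity, see \cite{SZZ1} for $d\geq3$ and \cite{ZZ,SZZ2} for $d=2$. The last two papers take their smooth solutions from the work of Huang and Tataru.

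\subsection{Gauge choices}
Equation \eqref{smcf} leaves the tangential velocity free. In \cite{HT2} it is fixed by \emph{heat coordinates}, and a frame in the normal bundle, with connection form $A$, is fixed by a \emph{heat gauge}. This leads to a Schr\"odinger equation for $\la$, coupled to parabolic equations for $g$ and $A$. That system is solved in local energy spaces, the Gauss, Codazzi and Ricci constraints are propagated, and $F$ is reconstructed at the end.

We keep the heat coordinates, but take $F$ itself as the unknown. The flow becomes
\[
\p_tF=(P+J)\,g^{\al\be}\p_\al\p_\be F,
\]
where $P$ projects onto the tangent space. The linearization of this equation is a heat equation in the tangential directions and a Schr\"odinger equation in the normal ones. Apart from a transport term, each of its first order terms has a tangential input or a tangential output. The tangential dissipation therefore absorbs them, and no derivative is lost.

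\subsection{Scaling and function spaces}
The scaling $F\mapsto r^{-1}F(r^2t,rx)$ makes $\dot H^{d/2-1}$ critical for the curvature. We work with $\p^2F\in H^s$, $s>d/2$, where the curvature is bounded. We do not assume that the tangent planes stay near a fixed plane.

\subsection{The main result}
Fix $d\geq2$, $s>d/2$ and $0<\delta<1$, and put $\si_d=d/2-\delta$. The following statement contains \cite[Theorems 1.2 and 1.3]{HT2}; we use the numbering of the arXiv version.

\begin{thm}[Small data local well-posedness]\label{t:main}
There is $\ep_0>0$ with the following property. Suppose that $\Sigma_0$ has a $C^2$ parametrization whose metric $\bar g$ and mean curvature $\bar H$ satisfy
\begin{equation}\label{hyp}
\||D|^{\si_d}(\bar g-I)\|_{H^{s+1-\si_d}}\leq\ep_0,\qquad \|\bar H\|_{H^s}\leq\ep_0,
\end{equation}
with $\bar g\to I$ at infinity. Then \eqref{smcf} is well-posed on $[0,1]$ in coordinates which are harmonic at $t=0$ and are heat coordinates afterwards. Precisely, $\Sigma_0$ has a harmonic parametrization $F_0$ for which all the conclusions of Theorem~\ref{t:gauge} hold.
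\end{thm}

For $d=2$, the paper \cite{HT2} also assumes a low frequency bound $\|\bar g-I\|_{Y_0^{lo}}\leq\ep_0$. As in \cite{HT3}, this is not needed for well-posedness.

The detailed form of the result, \cite[Theorem 9.1]{HT2}, records further bounds for the solution, and \cite[Section 8.3]{HT2} gives Lipschitz dependence at the level of $H^{s-2}$ for the curvature. We recover these features too. The norms are defined in Sections~\ref{s:spaces} and~\ref{s:further}.

\begin{thm}[Further bounds]\label{t:further}
The solutions in Theorem~\ref{t:main} have the following properties.
\begin{enumerate}
\item[(a)] There is an orthonormal normal frame, in the Coulomb gauge at $t=0$ and in the heat gauge afterwards, and
\[
\|\la\|_{l^2Z^s}+\|A\|_{Z^{s+1}}+\|g-g_0\|_{l^1Z^{s+2}}\les\|\la_0\|_{H^s}.
\]
Moreover $|D|^{\si_d}(g-I)\in C([0,1];H^{s+2-\si_d})$.
\item[(b)] If $d\geq3$, or if $d=2$ and $\|\bar g-I\|_{Y_0^{lo}}\leq\ep_0$, then $\|\la\|_{l^2X^s}\les\|\la_0\|_{H^s}$.
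\item[(c)] Let $\|v\|_*=\|\p S_0v\|_{L^\infty}+\|\p^2v\|_{H^{s-2}}$. Any two solutions satisfy
$\|\tilde F(t)-F(t)\|_*\les\|\tilde F_0-F_0\|_*$.
\end{enumerate}
\end{thm}

Dependence on the data is always expressed here in terms of $F$. The auxiliary system for $(\la,g,A)$, which is solved along the way in \cite{HT2}, is not studied for its own sake.

The closest earlier argument is that of \cite{HT3}. There too, rough solutions are limits of smooth ones, controlled by $L^2$ and high order bounds. That paper proves more, since it covers large data and uniqueness for $C^2$ solutions. To do so it constructs normal frames, introduces intrinsic fractional spaces, estimates the coupled system in them, and obtains smooth solutions from an Euler scheme with a Willmore-type regularization. None of these steps occurs in our proof of Theorem~\ref{t:main}. The main simplification is Proposition~\ref{p:diff}, which bounds the plain difference of two parametrizations in $L^2$ and makes fractional energy estimates unnecessary.

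Several ingredients are borrowed. Heat coordinates, a form of DeTurck's trick \cite{DT}, and the initial change to harmonic coordinates come from \cite{HT1,HT2}. The covariant energy estimates and the viscous approximation come from \cite{SS,So}. Measuring a difference at the midpoint of two solutions appears, for graphs in $\R^4$, in Shao, Zhang and Zhou \cite[Section 4.2]{SZZ2}. The passage to rough data is the method of Bona and Smith \cite{BS}, written with Tao's frequency envelopes as in \cite{IT,ABITZ}. For Theorem~\ref{t:further} we use the spaces of Marzuola, Metcalfe and Tataru \cite{MMT1,MMT2} and the classical positive commutator method, see \cite{Doi}.

\subsection{An overview of the paper}
Section~\ref{s:gauge} derives three identities and states the theorem in heat coordinates. Section~\ref{s:spaces} fixes notation, and Section~\ref{s:data} puts the data in harmonic coordinates. The two estimates are proved in Section~\ref{s:est}. They are combined in Section~\ref{s:lwp}, which completes the proof of Theorem~\ref{t:main}. Section~\ref{s:further} proves Theorem~\ref{t:further} and is not used elsewhere.

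\section{The differentiated equations and the gauge choice}\label{s:gauge}

\subsection{The equation in heat coordinates}
Greek subscripts on vector valued functions denote partial derivatives, and indices are raised with $g$. Let $P$ and $N=I-P$ be the tangential and normal projections. Extend $J$ by zero on the tangent space, and put $U=P+J$. These matrices are smooth functions of $\p F$, and $J$ is skew. We have
\[
F_{\al\be}=\la_{\al\be}+\Gamma^\ga_{\al\be}F_\ga,\qquad
g^{\al\be}F_{\al\be}=H+V^\ga F_\ga,\qquad V^\ga:=g^{\al\be}\Gamma_{\al\be}^\ga .
\]
The coordinates are harmonic if $V=0$. They are heat coordinates if the tangential velocity equals $V^\ga F_\ga$. So \eqref{smcf} in heat coordinates reads
\begin{equation}\label{eq}
\p_tF=\cN(F):=Ug^{\al\be}F_{\al\be}.
\end{equation}
For $0\leq\nu\leq1$ we also use the viscous equation $\p_tF=\cN_\nu(F)$, in which $J$ is replaced by $J_\nu=J+\nu N$ and $U$ by $U_\nu=P+J_\nu$.

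\subsection{The linearized equation}

\begin{lemma}\label{l:lin}
With $\Delta_g$ acting on each component,
\begin{equation}\label{lin}
\cN'(F)v-V^\al v_\al=U\Delta_gv+\big((H-JH)\cdot v_\al\big)F^\al-2(v^\al\cdot F^\be)\,UF_{\al\be}.
\end{equation}
Moreover $N(\p_\al U)N=0$.
\end{lemma}

\begin{proof}
Under the variation $v$, the tangent space turns by the skew matrix
\[
\Omega z=(z\cdot F^\al)Nv_\al-(z\cdot Nv_\al)F^\al .
\]
Since $U$ depends equivariantly on the oriented tangent space, its variation is $[\Omega,U]$. Now $\Omega$ exchanges the tangent and normal spaces while $U$ preserves them, so $N[\Omega,U]N=0$. Taking $v=F_\al$ gives the last claim. Next,
\[
[\Omega,U](H+V^\ga F_\ga)=(I-U)V^\al v_\al+\big((H-JH)\cdot v_\al\big)F^\al .
\]
Varying $F_{\al\be}$ contributes $Ug^{\al\be}v_{\al\be}=U\Delta_gv+UV^\al v_\al$. Varying $g^{\al\be}$ contributes the last term of \eqref{lin}. Add the three contributions.
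\end{proof}

\subsection{The equations for $g$ and $\la$}
We write $\cB$ for any quadratic form in $\p^2F$ whose coefficients are smooth functions of $\p F$. On covariant tensors with values in the normal bundle, let $\nabla$ combine the Levi-Civita connection with the normal connection $N\p$. Put $\Delta^\perp=\nabla^\al\nabla_\al$ and $\nabla_t=N(\p_t-\mathrm{Lie}_V)$. The symbol $*$ denotes sums of contractions formed with the metrics and $J$.

\begin{lemma}\label{l:evol}
A smooth solution of $\p_tF=\cN_\nu(F)$ satisfies
\begin{align}
(\p_t-g^{\al\be}\p_\al\p_\be)g&=\cB,\label{eq-g}\\
(\nabla_t-J_\nu\Delta^\perp)\nabla^k\la&=\sum_{a+b+c=k}\nabla^a\la*\nabla^b\la*\nabla^c\la,\qquad k\geq0,\label{eq-la}
\end{align}
with coefficients bounded uniformly in $\nu$.
\end{lemma}

\begin{proof}
Differentiating the equation gives
\[
(\p_t-g^{\al\be}\p_\al\p_\be)F_\ga=(U_\nu-I)g^{\al\be}F_{\al\be\ga}+\p_\ga(U_\nu g^{\al\be})F_{\al\be}.
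\]
The third order term is normal, so it drops out of the equation for $g_{\ga\kappa}=F_\ga\cdot F_\kappa$. This proves \eqref{eq-g}.

For \eqref{eq-la}, compose $F$ with the flow of $-V$. Then $\p_tF=W:=J_\nu H$ and $\nabla_t=N\p_t$. We find $\p_tg_{\al\be}=-2W\cdot\la_{\al\be}$, hence $\p_t\Gamma=\la*\nabla\la$, and
\[
\nabla_t\la_{\al\be}=N(W_{\al\be}-\Gamma^\ga_{\al\be}W_\ga)=\nabla_\al\nabla_\be W-(W\cdot\la_\be^\ga)\la_{\al\ga}.
\]
The curvature of $N\p$ in two space-time directions $a,b$ is $N[\p_aN,\p_bN]$. Here $\p_\al N$ is linear in $\la$ and $\p_tN$ is linear in $\nabla W$. Together with the Gauss equation, this gives
\[
[\nabla,\nabla]T=\la*\la*T,\qquad[\nabla_t,\nabla]T=\la*\nabla\la*T .
\]
By the Codazzi equation, $\nabla_\al\nabla_\be H=\nabla_\al\nabla^\ga\la_{\ga\be}=\Delta^\perp\la_{\al\be}+\la*\la*\la$. Since $J_\nu$ is parallel, this proves the case $k=0$. The commutation rules give the other cases by induction.
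\end{proof}

\subsection{The main result in heat coordinates}
Let $\cD_\ep$ be the set of immersions $F_0$ with
\[
\|g_0-I\|_{L^\infty}+\|\p^2F_0\|_{H^s}\leq\ep .
\]

\begin{thm}\label{t:gauge}
Let $\ep=\ep(d,s)$ be small and let $F_0\in\cD_\ep$.
\begin{enumerate}
\item[(i)] \emph{Existence.} Equation \eqref{eq} has a solution with $\p_tF,\p^2F\in C([0,1];H^s)$, and
\[
\|\p^2F\|_{Z^s}+\|F-F_0\|_{L^\infty H^{s+2}}\les\|\p^2F_0\|_{H^s}.
\]
\item[(ii)] \emph{Uniqueness.} It is the only solution with $\p^2F\in L^\infty H^s$ whose metric is uniformly comparable to $I$.
\item[(iii)] \emph{Continuous dependence.} If $\tilde F_0\in\cD_\ep$ tends to $F_0$ locally uniformly and $\p^2\tilde F_0\to\p^2F_0$ in $H^s$, then $\tilde F-\tilde F_0\to F-F_0$ in $C([0,1];H^{s+2})$, and $\tilde\la\to\la$ in $C([0,1];H^s)$.
\item[(iv)] \emph{Weak Lipschitz dependence.} For $\tilde F_0\in\cD_\ep$ we have $\|\tilde F-F\|_{L^\infty L^2}\les\|\tilde F_0-F_0\|_{L^2}$.
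\item[(v)] \emph{Higher regularity.} For every $\si\geq s$ we have $\|\p^2F\|_{Z^\si}\les_\si\|\p^2F_0\|_{H^\si}$.
\end{enumerate}
\end{thm}

\section{Function spaces and notations}\label{s:spaces}

Let $1=\sum_{j\geq0}S_j$ be an inhomogeneous Littlewood--Paley decomposition, and let $P_j$, $j\in\mathbb Z$, be the homogeneous one. In mixed norms the time variable comes first. Set
\[
\|u\|_{Z^\si}^2=\sum_{j\geq0}2^{2\si j}\|S_ju\|_{L^\infty L^2}^2,\qquad\text{so that }Z^\si\subset L^\infty H^\si .
\]

We use the standard product and Moser estimates \cite[Chapter 2]{BCD}. The space $H^s$ multiplies $H^\si$ for $|\si|\leq s$. The algebra $\cM=\{k\in L^\infty:\p k\in H^s\}$ is stable under smooth functions, and it multiplies $H^\si$ for $|\si|\leq s+1$.

Write $q=\p^2F$. We denote by $\cR_k$ any finite sum of terms
\[
f(\p F)\,\p^{k_1}q\cdots\p^{k_m}q,\qquad m\geq1,\quad k_1+\dots+k_m\leq k,
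\]
with $f$ smooth, and we set $\cR_{-1}=0$. Under the pointwise bounds
\begin{equation}\label{B}
|g-I|\leq\tfrac12,\qquad|\p^2F|\leq1,
\end{equation}
the Gagliardo--Nirenberg inequalities give
\begin{equation}\label{moser}
\|\cR_k\|_{L^2}\les_k\|\p^2F\|_{H^k}.
\end{equation}

Finally, suppose that a linear map $T$ has norm at most $1/2$ on each of two Banach spaces $E$ and $E'$. If $u=f+Tu$ with $u\in E'$ and $f\in E\cap E'$, then $u=\sum T^nf$, and so $\|u\|_E\leq2\|f\|_E$. We call this the \emph{Neumann argument}.

\section{The initial data}\label{s:data}

Let $\cA=\dot H^{\si_d}\cap\dot H^{s+1}$ be the space in \eqref{hyp}. It is an algebra contained in $W^{1,\infty}\cap\dot B^{d/2}_{2,1}$, and the Riesz transforms are bounded on it. It multiplies each of the spaces
\begin{equation}\label{scale}
\dot H^\si\cap\dot H^{\si'},\qquad0\leq\si<d/2,\quad\si\leq\si'\leq s+1 .
\end{equation}
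The next proposition reduces Theorem~\ref{t:main} to Theorem~\ref{t:gauge}.

\begin{prop}\label{p:data}
Under \eqref{hyp}, $\Sigma_0$ has a harmonic parametrization $F_0$ with
\[
\|g_0-I\|_\cA\les\ep_0,\qquad\|\p^2F_0\|_{H^s}\les\|H_0\|_{H^s}\les\ep_0 .
\]
\end{prop}

\begin{proof}
Put $\mathsf a=\sqrt{\det\bar g}\,\bar g^{-1}$, so that $\|\mathsf a-I\|_\cA\les\ep_0$. The functions $y^\ga=x^\ga+\phi^\ga$ are harmonic if
\begin{equation}\label{harm}
\p\phi^\ga=-\p\Delta^{-1}\dv\big((\mathsf a-I)(e_\ga+\p\phi^\ga)\big).
\end{equation}
A Neumann series solves this with $\|\p\phi\|_\cA\les\ep_0$. In particular $y$ is a $C^2$ diffeomorphism.

Composition with $y^{-1}$ is bounded on the spaces \eqref{scale}. For $\si'\leq1$ this follows by interpolation between $L^2$ and $\dot H^1$. For $\si'>1$, since $(\p y)^{-1}\in I+\cA$, the chain rule reduces the pair $(\si,\si')$ to $(\max(\si-1,0),\si'-1)$. Hence in the coordinates $y$ we have $\|g_0-I\|_\cA+\|H_0\|_{H^s}\les\ep_0$.

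In these coordinates $g_0^{\al\be}\p_\al\p_\be F_0=H_0$. The coefficients are uniformly close to $I$ and $F_0$ is Lipschitz. So the interior $W^{2,d}$ estimate gives
\[
\|\p^2F_0\|_{L^d(B_R)}\les\|H_0\|_{L^d}+R^{-2}\|F_0-F_0(0)\|_{L^d(B_{2R})}\les1,
\]
uniformly in $R$. Thus $\p^2F_0\in L^d$, and therefore
\[
\p^2F_0=\p^2\Delta^{-1}\big(H_0-(g_0^{\al\be}-\delta^{\al\be})\p_\al\p_\be F_0\big).
\]
The Neumann argument with $E=H^s$ and $E'=L^d$ finishes the proof.
\end{proof}

\section{Energy and difference estimates}\label{s:est}

In this section the time interval is $[0,T]$ with $T\leq1$, and $d\mu=\sqrt{\det g}\,dx$. We call a solution \emph{smooth} if $\p^2F\in C([0,T];H^k)$ for all $k$ and its metric is uniformly comparable to $I$.

\begin{prop}[Energy estimate]\label{p:energy}
Let $F$ be a smooth solution of $\p_tF=\cN_\nu(F)$ which satisfies \eqref{B}. Then for every integer $k\geq0$, uniformly in $\nu$,
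\[
\|\p^2F\|_{L^\infty H^k}\les_k\|\p^2F_0\|_{H^k}.
\]
\end{prop}

\begin{proof}
Let
\[
E_k=\sum_{j\leq k}\Big(\int|\nabla^j\la|_g^2\,d\mu+\int|\p^{j+1}g|^2\,dx\Big).
\]
Both $\nabla^j\la$ and $\p^{j+1}g$ are of the form $\cR_j$. Conversely,
\[
\p^jF_{\al\be}=\nabla^j\la_{\al\be}+\tfrac12\p^j(\p_\al g_{\be\ga}+\p_\be g_{\al\ga}-\p_\ga g_{\al\be})F^\ga+\cR_{j-1}.
\]
So \eqref{moser} and induction on $k$ give $E_k\approx_k\|\p^2F\|_{H^k}^2$.

The first integral does not depend on the parametrization, so we may differentiate it in one which moves normally. There $\p_tg=\la*\la$. Since $J$ is skew and parallel, \eqref{eq-la} gives
\[
\frac d{dt}\int|\nabla^j\la|_g^2\,d\mu=-2\nu\int|\nabla^{j+1}\la|_g^2\,d\mu+\int\cR_j\cR_j\,dx\les E_k .
\]
By \eqref{eq-g}, the function $w=\p^{j+1}g$ solves $(\p_t-\p_\al g^{\al\be}\p_\be)w=\p\cR_j$. Hence $\frac d{dt}\|w\|_{L^2}^2\les\|\cR_j\|_{L^2}^2\les E_k$. Now apply Gronwall's inequality.
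\end{proof}

\begin{prop}[Difference estimate]\label{p:diff}
Let $F^+$ and $F^-$ satisfy $\|(\p_tF^\pm,\p^2F^\pm)\|_{L^\infty H^s}\leq M$. Suppose that the metric of each convex combination of $F^+$ and $F^-$ lies between $M^{-1}I$ and $MI$. Then, with $f^\pm=\p_tF^\pm-\cN(F^\pm)$,
\[
\|F^+-F^-\|_{L^\infty L^2}\les_M\|(F^+-F^-)(0)\|_{L^2}+\|(f^+,f^-)\|_{L^1L^2}.
\]
\end{prop}

\begin{proof}
Write $F^\pm=F\pm v$ and $f=|f^+|+|f^-|$. All geometric quantities below refer to the midpoint $F$. We may assume $v(0)\in L^2$, and then $v\in L^\infty H^{s+2}$. The operator $\cN$ is linear in the second derivatives, and these are bounded. Expanding its coefficients at $\p F$, we obtain
\[
\p_tv=\cN'(F)v+O(|\p v|^2+f),\qquad\p_tF=\cN(F)+O(|\p v|+f).
\]
The term $\p v\,\p^2v$ has cancelled from the first equation; this is why we use the midpoint.

We have $\p_t\,d\mu=F^\al\cdot\p_tF_\al\,d\mu$ and $\Delta_gF=H$. An integration by parts gives
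\begin{align*}
\frac12\frac d{dt}\int|v|^2d\mu
&=\int v\cdot\big(\p_tv-(\p_tF\cdot F^\al)v_\al\big)-\tfrac12(\p_tF\cdot H)|v|^2\,d\mu\\
&=\int v\cdot\big(\cN'(F)v-V^\al v_\al\big)\,d\mu+O\Big(\int|v|\,\big(|v|+|\p v|^2+f\big)\,dx\Big).
\end{align*}
Another integration by parts gives $\int|\p v|^4\les\int|v||\p v|^2|\p^2v|$, and so $\|\p v\|_{L^4}^2\les\|v\|_{L^2}$. The error term is therefore $O(\|v\|_{L^2}^2+\|v\|_{L^2}\|f\|_{L^2})$.

In the main term insert \eqref{lin}, and integrate $v\cdot U\Delta_gv$ by parts. As $J$ is skew, the result is
\[
-\int g^{\al\be}Pv_\al\cdot Pv_\be\,d\mu+\int v\cdot b^\al v_\al\,dx,\qquad\|b^\al\|_{H^s}\les1 .
\]
Here $Nb^\al N=0$. Indeed $N(\p U)N=0$, the second term on the right of \eqref{lin} is tangential, and the third depends only on $P\p v$. Thus $b^\al=b^\al P+Pb^\al N$. In the contribution of $Pb^\al N$ we move the derivative off $v_\al$. Since $H^s$ multiplies $H^1$,
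\[
\Big|\int v\cdot b^\al v_\al\,dx\Big|\les\|v\|_{L^2}\big(\|P\p v\|_{L^2}+\|Pv\|_{H^1}\big)\les\|v\|_{L^2}\big(\|P\p v\|_{L^2}+\|v\|_{L^2}\big).
\]
The negative term absorbs $\|P\p v\|_{L^2}$. We conclude that $\frac d{dt}\int|v|^2d\mu\les\|v\|_{L^2}^2+\|v\|_{L^2}\|f\|_{L^2}$, and Gronwall's inequality applies.
\end{proof}

\section{Well-posedness in the good gauge}\label{s:lwp}

We now prove Theorem~\ref{t:gauge}.

\subsection{Smooth solutions}
Fix an integer $k_0>d/2+2$.

\begin{lemma}\label{l:smooth}
Suppose that $\p^2F_0\in H^k$ for all $k$, that $|g_0-I|\leq1/4$ and that $|\p^2F_0|\leq1/2$. Then \eqref{eq} has a smooth solution for a time depending only on a bound for $\|\p^2F_0\|_{H^{k_0}}$.
\end{lemma}

\begin{proof}
For $\nu>0$ we have $z\cdot U_\nu z\geq\nu|z|^2$, so the viscous equation is strongly parabolic and the Friedrichs method applies. Namely, let $\Pi_n$ be the sharp cutoff to $|\xi|\leq n$, and solve the ordinary differential equation $\p_tw=\Pi_n\cN_\nu(F_0+w)$, $w(0)=0$, in $\Pi_nL^2$. While $F=F_0+w$ satisfies \eqref{B}, the bound \eqref{moser} gives
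\[
\p^j\cN_\nu(F)=\p_\al(U_\nu g^{\al\be}\p_\be\p^jw)+O_{L^2}(1+\|w\|_{H^{j+1}}).
\]
Hence $\frac d{dt}\|w\|_{H^k}^2\leq C(1+\|w\|_{H^k}^2)$, where $C$ depends on $\nu$, $k$ and $\|\p^2F_0\|_{H^k}$. The case $k=k_0$ preserves \eqref{B} for a time independent of $n$. The Arzel\`a--Ascoli theorem then yields a smooth viscous solution. Its lifespan depends only on $\nu$, on $\|\p^2F_0\|_{H^{k_0}}$, and on the margin by which $F_0$ satisfies \eqref{B}.

By Proposition~\ref{p:energy}, as long as \eqref{B} holds, all $H^k$ norms of $\p^2F$ and $\p_tF$ are bounded uniformly in $\nu$. In particular $\|F(t)-F_0\|_{H^{k_0}}\les t\|\p^2F_0\|_{H^{k_0}}$. So \eqref{B} holds with a fixed margin up to a time independent of $\nu$, and we reach that time by repeating the local construction. Let $\nu\to0$, using the Arzel\`a--Ascoli theorem again.
\end{proof}

\subsection{Rough solutions and frequency envelope bounds}
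Let $F^{(j)}$ be the smooth solution with data $S_{\leq j}F_0$, and set $F^{(-1)}=0$. Define
\[
c_j=\sum_{i\leq j}2^{i-j}\,2^{si}\|S_i\p^2F_0\|_{L^2},\qquad\text{so that}\quad\|c\|_{l^2}\les\|\p^2F_0\|_{H^s}\leq\ep .
\]
Fix $n$. Suppose that on some interval $[0,T]\subset[0,1]$ the solutions $F^{(0)},\dots,F^{(n)}$ exist and satisfy
\begin{equation}\label{boot}
\|\p(F^{(j)}-F_0)\|_{L^\infty}+\|\p^2F^{(j)}\|_{H^s}\leq\eta .
\end{equation}
We choose $\eta=\eta(d,s)$ so small that, for $\ep\leq\eta$, this implies the hypotheses of Lemma~\ref{l:smooth} and of Propositions~\ref{p:energy} and~\ref{p:diff}. At $t=0$ the left side of \eqref{boot} is $O(\ep)$.

Put $v^{(j)}=F^{(j)}-F^{(j-1)}$ and fix an integer $k\geq s+1$. The two propositions give
\[
\|\p^2v^{(j)}\|_{L^\infty H^k}\les2^{(k-s)j}c_j\quad(j\geq0),\qquad
\|v^{(j)}\|_{L^\infty L^2}\les2^{-(s+2)j}c_j\quad(j\geq1).
\]
Using the first bound for $i\geq j$ and the second for $i<j$, we get
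\begin{equation}\label{env}
2^{si}\|S_i\p^2v^{(j)}\|_{L^\infty L^2}\les2^{-|i-j|}c_j .
\end{equation}
Summing in $j$ shows that $\|\p^2F^{(j)}\|_{Z^s}\les\|c\|_{l^2}$ for all $j\leq n$. The equation then bounds $\p_tF^{(j)}$ in $L^2$, and so $\|F^{(j)}-S_{\leq j}F_0\|_{L^\infty H^{s+2}}\les\|c\|_{l^2}$. Thus \eqref{boot} holds with $C\ep$ in place of $\eta$, where $C$ does not depend on $n$ or $T$. Take $C\ep<\eta/2$. By continuity, Proposition~\ref{p:energy} and Lemma~\ref{l:smooth}, all the $F^{(j)}$ exist on $[0,1]$ and obey these bounds.

By \eqref{env} and the $L^2$ bound, $\sum_{j\geq1}v^{(j)}$ converges in $C([0,1];H^{s+2})$. So $F=\lim F^{(j)}$ solves \eqref{eq}, and
\begin{equation}\label{env2}
2^{si}\|S_i\p^2F\|_{L^\infty L^2}\les\sum_j2^{-|i-j|}c_j .
\end{equation}
This proves (i). Now that \eqref{boot} is known, the derivation of \eqref{env2} can be repeated with any $\si\geq s$ in place of $s$. This proves (v).

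\subsection{Uniqueness and weak Lipschitz dependence}
For a solution as in (ii), $F-F_0$ is bounded in $H^{s+2}$ and Lipschitz in time with values in $H^s$. Hence $\p F$ is continuous in time with values in $L^\infty$. If two such solutions agree at some time, Proposition~\ref{p:diff} applies on a short interval after it, and they agree there. This proves (ii).

If $\|\tilde F_0-F_0\|_{L^2}\geq\ep$, then (iv) follows from (i). Otherwise $\tilde F-F$ is $O(\ep)$ in $H^{s+2}$, and (iv) follows from Proposition~\ref{p:diff}.

\subsection{Continuous dependence on the initial data}
The difference of two data need not lie in $L^2$, so we remove its low frequency part $\ell=S_0(\tilde F_0-F_0)$. By (i), $\tilde F-F-\ell$ is $O(\ep)$ in $H^{s+2}$. Also $|\cN(F+\ell)-\cN(F)|\les|\p^2\ell|+|\p\ell||\p^2F|$. Proposition~\ref{p:diff}, applied to $\tilde F$ and $F+\ell$, gives
\begin{equation}\label{diff-lo}
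\|\tilde F-F-\ell\|_{L^\infty L^2}\les\|\p^2(\tilde F_0-F_0)\|_{L^2}+\big\||\p\ell||\p^2F|\big\|_{L^1L^2}.
\end{equation}
Along a sequence of data as in (iii), $\p\ell$ is bounded and tends to zero pointwise. So the right side tends to zero, and $S_i\p^2(\tilde F-F)\to0$ in $L^\infty L^2$ for each $i$. The sequences $\tilde c$ converge to $c$ in $l^2$, so by \eqref{env2} the high frequency tails are uniformly small. Thus $\p^2\tilde F\to\p^2F$ in $Z^s$. Together with \eqref{diff-lo}, this gives the first claim in (iii).

For the second claim, write $\la=N\p^2F$. The difference $\tilde N-N$ is bounded in $\cM$ and tends to zero in $H^{s+1}_{loc}$, uniformly in time, while $\{\p^2F(t)\}$ is compact in $H^s$. The claim follows. This completes the proofs of Theorems~\ref{t:gauge} and~\ref{t:main}. \qed

\section{Parabolic bounds and local energy decay}\label{s:further}

Here we prove Theorem~\ref{t:further}. The solution is already known, so only linear estimates are needed. Throughout, $F$ is a solution from Theorem~\ref{t:gauge}, $\rho=\|\p^2F_0\|_{H^s}\leq\ep$, and $\ep$ is decreased when necessary. Equation \eqref{eq-g}, and \eqref{eq-la} with $k=0$, hold for $F$ by passing to the limit from $F^{(j)}$.

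\subsection{The space-time norms}
Let $\cQ_j$ be a grid of cubes of side $2^j$, with a smooth partition of unity $\chi_Q$. The norm of $l^p_jE$ is the $l^p$ norm of $(\|\chi_Qu\|_E)_{Q\in\cQ_j}$. Put
\[
\|u\|_X=\sup_{l\geq0}\sup_{Q\in\cQ_l}2^{-l/2}\|u\|_{L^2([0,1]\times Q)},\qquad
\|u\|_{X_j}=2^{j/2}\|u\|_X+\|u\|_{L^\infty L^2}.
\]
The spaces $l^pZ^\si$, $p=1,2$, and $l^2X^\si$ are defined like $Z^\si$, with $S_ju$ measured in $l^p_jL^\infty L^2$ and in $l^2_jX_j$ respectively. The Sobolev inequality in time, on each cube, gives
\begin{equation}\label{crude}
\|w\|_{l^2_jX_j}\les2^j\|w\|_{L^2L^2}+2^{-j}\|\p_tw\|_{L^2L^2}.
\end{equation}
We also need the product rules
\begin{equation}\label{prod}
Z^s\cdot Z^{s-1}\subset Z^{s-1},\qquad l^2Z^s\cdot l^2Z^s\subset l^1Z^s,\qquad L^\infty\cM\cdot E\subset E,
\end{equation}
where $E$ is any of $Z^{s-1}$, $Z^s$, $l^pZ^s$, $l^2X^s$. Without cubes these are proved as for Sobolev spaces. With cubes, a low frequency factor is estimated by $\|S_iu\|_{l^p_jL^\infty L^\infty}\les2^{id/2}\|S_iu\|_{l^p_iL^\infty L^2}$ for $i\leq j$. A product $w$ of two factors of frequency $2^i\geq2^j$ is estimated by
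\[
\|S_jw\|_{l^p_jL^\infty L^2}\les2^{jd/2}2^{(i-j)d}\|w\|_{l^p_iL^\infty L^1},
\]
which leaves the summable factor $2^{(s-d/2)(j-2i)}$. For $E=l^2X^s$, the low frequencies of the multiplier are placed in $L^\infty$. In the other interactions, its extra derivative pays for the loss in $\|w\|_{X_j}\les2^{j/2}\|w\|_{L^\infty L^2}$.

\subsection{Parabolic estimates and the normal frame}
Let $\cP=\p_t-g^{\al\be}\p_\al\p_\be$. For $u\in L^2H^1$ we have
\begin{align}
\|u\|_{L^\infty H^s\cap L^2H^{s+1}}&\les\|u(0)\|_{H^s}+\|\cP u\|_{L^2H^{s-1}},\label{H1}\\
\|u\|_{Z^{s+1}}&\les\|u(0)\|_{H^{s+1}}+\|\cP u\|_{Z^{s-1}},\label{H2}\\
\|u\|_{l^1Z^{s+2}}&\les\|\cP u\|_{l^1Z^s}\qquad\text{if }u(0)=0.\label{H3}
\end{align}
For $\p_t-\Delta$, the first bound is the energy inequality. The other two hold because the heat kernel at frequency $2^j$ has norm $O(2^{-2j})$ in $L^1([0,1]\times\R^d)$. Since $g^{-1}-I$ is small in $L^\infty\cM$, a Neumann series produces solutions for $\cP$ with the same bounds, and solutions in $L^2H^1$ are unique. In the same way, $\p_t-\Delta_g$ can be inverted with the bound \eqref{H2}.

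Applying \eqref{H1} to the derivative of \eqref{eq-g} gives
\begin{equation}\label{g-L2}
\|\p g\|_{L^2H^{s+1}}+\|\p_tg\|_{L^2H^s}\les\rho .
\end{equation}

For an orthonormal normal frame $n_1$, $n_2=Jn_1$, put $m=n_1+in_2$ and $A_a=\p_an_1\cdot n_2$, where $a$ is a space or time index. We write $A$ for the spatial part. The Coulomb gauge is $\dv_gA=0$, and the heat gauge is $A_t=\dv_gA$.

\begin{lemma}\label{l:frame}
There is a frame $m\in L^\infty\cM$, in the Coulomb gauge at $t=0$ and in the heat gauge afterwards, with $\|\p m\|_{L^\infty H^s}+\|\p_tm\|_{L^\infty H^{s-1}}+\|A\|_{Z^{s+1}}\les\rho$.
\end{lemma}

\begin{proof}
The curvature
\[
\Theta_{ab}=\p_aA_b-\p_bA_a=P\p_bn_1\cdot P\p_an_2-P\p_an_1\cdot P\p_bn_2
\]
does not depend on the frame, and it is bilinear in $\p_a\p F$ and $\p_b\p F$. So $\Theta_{\al\be}=\cB$ is $O(\rho)$ in $Z^s$, and $\Theta_{t\al}$ is $O(\rho)$ in $Z^{s-1}$.

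At $t=0$ we also have $\|\Theta_{\al\be}\|_{\dot H^{-1}}\les\rho$. For $d\geq3$ this follows from $L^1\cap L^2\subset\dot H^{-1}$. For $d=2$ we use H\'elein's lemma \cite[Lemma 5.1.4]{He}: a field of oriented two-planes over a disc $D$, whose projection $N$ has $\|\p N\|_{L^2(D)}$ small, has an oriented orthonormal frame with $\|\p n_i\|_{L^2(D)}\les\|\p N\|_{L^2(D)}$. The constants do not depend on $D$, by scaling. Hence $|\int\Theta_{12}\varphi|\les\rho\|\p\varphi\|_{L^2}$ for all test functions $\varphi$, as claimed.

The form $\sum_\al\Delta^{-1}\p_\al\Theta_{\al\be}$ thus has curl $\Theta$ and is $O(\rho)$ in $H^{s+1}$. Adding a gradient, found as in \eqref{harm} by a Neumann series in $H^{s+1}$, we obtain $A(0)$ with $\dv_gA(0)=0$. It differs from the connection form of any $C^1$ frame by an exact form, so it is the connection form of a rotated frame $m(0)$. This frame is bounded and solves $\p_\al m=-iA_\al m-(m\cdot\la_\al^\ga)F_\ga$. Iterating this equation gives $\|\p m(0)\|_{H^s}\les\rho$.

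Since $\p F-\p F_0$ is uniformly small, normalizing $N(t)n_1(0)$ gives a frame for all $t\in[0,1]$. Its connection satisfies $\|\tilde A\|_{Z^s}+\|\tilde A_t\|_{Z^{s-1}}\les\rho$. Rotate it by the angle $\theta\in Z^{s+1}$ which solves
\[
(\p_t-\Delta_g)\theta=\dv_g\tilde A-\tilde A_t,\qquad\theta(0)=0 .
\]
Then $A_a=\tilde A_a+\p_a\theta$ is in the heat gauge, the frame has the stated bounds, and $\|A\|_{Z^s}\les\rho$. Finally, the identity $\p_tA_\ga=\p_\ga\dv_gA+\Theta_{t\ga}$ reads
\[
\cP A_\ga=g^{\al\be}\p_\al\Theta_{\ga\be}+\p_\ga g^{\al\be}\,\p_\al A_\be-\p_\ga(V^\al A_\al)+\Theta_{t\ga}.
\]
The right side is $O(\rho)$ in $Z^{s-1}$, so \eqref{H2} applies.
\end{proof}

By \eqref{prod}, it makes no difference whether a normal tensor $T$ is measured through its components in $\R^{d+2}$ or, as in \cite{HT2}, through $T\cdot m$.

\subsection{The linear Schr\"odinger flow}

\begin{prop}\label{p:schr}
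Let $T\in C([0,1];H^s)$ be a covariant tensor with values in the normal bundle. Then
\[
\|T\|_{l^2Z^s}\les\|T(0)\|_{H^s}+\|(\nabla_t-J\Delta^\perp)T\|_{L^2H^s}.
\]
The same bound holds for $\|T\|_{l^2X^s}$ provided that, for all $w$,
\begin{equation}\label{LS}
\int_0^1\!\!\int|\p g|\,|w|^2\,dx\,dt\les\ep\|w\|_X^2 .
\end{equation}
\end{prop}

\begin{proof}
Let $u$ consist of the components of $(\det g)^{1/4}\,T\cdot m$ in the orthonormal frame $g^{-1/2}\p_x$. In these frames $J$ acts as $i$ and the connection matrices are skew-Hermitian. So $\nabla_t-J\Delta^\perp$ becomes $\cL+b^0$, where $b^0$ is a potential and
\[
\cL=\p_t-i\p_\al g^{\al\be}\p_\be+b^\al\p_\al,\qquad b^1,\dots,b^d\text{ Hermitian}.
\]
By \eqref{g-L2} and Lemma~\ref{l:frame}, $b=(b^\al)$ is $O(\ep)$ in $L^\infty H^s\cap L^2H^{s+1}$, and $b^0$ is $O(\ep)$ in $L^2H^s$. It is therefore enough to bound $u$ by
\[
D=\|u(0)\|_{H^s}+\|\cL u\|_{L^2H^s}+\ep\|u\|_{L^\infty H^s}.
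\]
Below, $d_j$ denotes any sequence with $\|2^{sj}d_j\|_{l^2}\les D$. The function $\kappa(t)=\|(\p g,\p^2g,\p_tg,\p b)(t)\|_{L^\infty}$ is $O(\ep)$ in $L^2_t$.

\smallskip
\emph{Step 1: Frequency localization adapted to $g$.}
Let $p=g^{\al\be}\xi_\al\xi_\be$, $a_j=\varphi(2^{-2j}p)$ and $\Phi_j=a_j(t,x,D)$. Here $\varphi\in C_c^\infty(0,\infty)$ equals $1$ on $[2^{-6},2^6]$; for $j=0$ we take instead $\varphi\in C_c^\infty(\R)$ equal to $1$ on $[0,2^6]$. Put $\tilde S_j=\sum_{|i-j|\leq C}S_i$ with $C$ large. Then $\Phi_jS_j=S_j$ and $\Phi_j\tilde S_j=\Phi_j$. The kernel of $\Phi_j$ is $2^{jd}k(g(t,x),2^j(x-y))$, where $k$ is smooth, and Schwartz in its second variable. The operator bounds below follow from this and Young's inequality. We claim that $u_j=\Phi_ju$ satisfies
\begin{equation}\label{uj}
\|\cL u_j\|_{L^2L^2}+\|S_j(u-u_j)\|_{l^2_jX_j}\les d_j .
\end{equation}

Write $\cL u_j=\Phi_j\cL u+[\cL,\Phi_j]\tilde S_ju-\Phi_j\cL(1-\tilde S_j)u$. Expand $g^{\al\be}(y)$ to first order at $x$. This shows that, at frequency $2^j$, the commutator $[g^{\al\be}\p_\al\p_\be,\Phi_j]$ has symbol $i(\p_\xi p\cdot\p_xa_j-\p_xp\cdot\p_\xi a_j)$, up to an operator of norm $O(\kappa)$ on $L^2$. This symbol vanishes, because $a_j$ is a function of $p$. The commutators with $\p_t$ and with the first order terms are also $O(\kappa)$. The term $\Phi_j\cL(1-\tilde S_j)u$ contains only high-low and high-high interactions, so its $L^2$ norm is
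\[
\les\|\tilde S_j(\p^2g^{-1},\p b)\|_{L^2}\|u\|_{L^\infty}+\kappa\sum_{i>j}\|S_iu\|_{L^2}.
\]
This proves the first half of \eqref{uj}.

Next, $S_j(u-u_j)=[\Phi_j,S_j]\tilde S_ju$. The kernel of this commutator is $O(\ep2^{-j}\,2^{jd}\langle2^j(x-y)\rangle^{-d-1})$. So by \eqref{crude},
\[
\|S_j(u-u_j)\|_{l^2_jX_j}\les\ep\big(\|\tilde S_ju\|_{L^2L^2}+2^{-2j}\|\tilde S_j\p_tu\|_{L^2L^2}\big)\les d_j,
\]
where we used the equation to bound $\p_tu$ in $L^2H^{s-2}$.

\smallskip
\emph{Step 2: Energy bounds.}
Since $b$ is Hermitian, $\|w\|_{L^\infty L^2}\les\|w(0)\|_{L^2}+\|\cL w\|_{L^2L^2}$. With $w=u_j$ and \eqref{uj}, this gives $\|u\|_{Z^s}\les D$. Hence
\begin{equation}\label{uj2}
\|u_j\|_{L^\infty L^2}+2^{-j}\|u_j\|_{L^\infty H^1}\les d_j .
\end{equation}
For $Q\in\cQ_j$, the function $[\cL,\chi_Q]u_j$ is $O(|u_j|+2^{-j}|\p u_j|)$ and is supported near $Q$. So
\begin{equation}\label{uj3}
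\sum_{Q\in\cQ_j}\|\cL(\chi_Qu_j)\|_{L^2L^2}^2\les d_j^2 .
\end{equation}
The energy inequality for $w=\chi_Qu_j$ now gives $\|u\|_{l^2Z^s}\les D$.

\smallskip
\emph{Step 3: Local energy decay.}
Let $\phi=(R^2+|x-x_0|^2)^{1/2}$ with $R\geq1$, and let $Y^\al=g^{\al\be}\phi_\be$. Integration by parts gives
\begin{align*}
\frac d{dt}\Im\int\bar w\,Y^\al w_\al\,dx={}&2\int\phi_{\al\be}\,\bar w^\al w^\be\,dx+O\Big(\int|\p g||\p w|^2dx\Big)\\
&+O\Big(\big((1+\kappa)\|w\|_{L^2}+\|\cL w\|_{L^2}\big)\|w\|_{H^1}\Big).
\end{align*}
The contribution of $b$ belongs to the last term. Indeed, for a Hermitian matrix $\mathsf b$,
\[
2i\Im\int\bar w_\al\,\mathsf b\,w_\ga\,dx=\int\bar w\,(\p_\ga\mathsf b\,w_\al-\p_\al\mathsf b\,w_\ga)\,dx .
\]
The function $\phi$ is convex, with $\p^2\phi\gtrsim R^{-1}I$ on $B_R(x_0)$. Integrate in time, take the supremum over $R$ and $x_0$, and absorb the first error by \eqref{LS}. We get
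\[
\|\p w\|_X^2\les\sum_{t=0,1}\|w(t)\|_{L^2}\|w(t)\|_{H^1}+\int_0^1\big((1+\kappa)\|w\|_{L^2}+\|\cL w\|_{L^2}\big)\|w\|_{H^1}\,dt .
\]
Apply this to $w=\chi_Qu_j$ and sum over $Q$, using \eqref{uj2} and \eqref{uj3}. Then $\|\p u_j\|_{l^2_jX}\les2^{j/2}d_j$, and so $\|S_ju_j\|_{l^2_jX}\les2^{-j/2}d_j$ for $j\geq1$. For $j=0$ this bound follows from \eqref{uj2}. By \eqref{uj}, $\|u\|_{l^2X^s}\les D$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:further}(a)}
By Proposition~\ref{p:data}, we may take $\ep=C\ep_0$, and $\rho\les\|\la_0\|_{H^s}$. Proposition~\ref{p:schr} and \eqref{eq-la} give $\|\la\|_{l^2Z^s}\les\rho$. By \eqref{g-L2} and \eqref{crude}, $\p g$ and $g^{-1}-g_0^{-1}$ are also $O(\rho)$ in $l^2Z^s$. Hence so is $F_{\al\be}=\la_{\al\be}+\Gamma^\ga_{\al\be}F_\ga$.

At $t=0$ we have $g^{\al\be}F_{\al\be}=H$ and $F_\ga\cdot\p H=-H\cdot\p F_\ga$. Therefore
\begin{equation}\label{g0}
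g_0^{\al\be}\p_\al\p_\be g_0=\cB(0).
\end{equation}
The Neumann argument in $H^s$ and $L^2$ gives $\|\p^2g_0\|_{H^s}\les\rho^2$. By \eqref{eq-g} and \eqref{g0},
\[
\cP(g-g_0)=\cB+\cB(0)+(g^{\al\be}-g_0^{\al\be})\p_\al\p_\be g_0 .
\]
Each term on the right has two factors in $l^2Z^s$. So \eqref{prod} and \eqref{H3} give $\|g-g_0\|_{l^1Z^{s+2}}\les\rho^2$. Each dyadic piece of $g-g_0$ is continuous in time, so $g-g_0\in C([0,1];H^{s+2})$. Together with Lemma~\ref{l:frame}, this proves (a).

\subsection{Proof of Theorem~\ref{t:further}(b)}
By Proposition~\ref{p:schr} it suffices to check \eqref{LS}. By Bernstein's inequality and (a), the contribution of $g-g_0$ is
\[
\les\sum_j2^{(2+d/2)j}\|S_j(g-g_0)\|_{l^1_jL^\infty L^2}\|w\|_X^2\les\rho^2\|w\|_X^2 .
\]
To treat $g_0$, let $a=1+\delta/2$ and fix $r>2d/\delta$, so that $a+d/r<1+\delta<2$. Define
\[
\|f\|_\cK=\inf\Big\{\sum_n\|\langle x-x_n\rangle^af_n\|_{W^{1,r}}:\ f=\sum_nf_n,\ x_n\in\R^d\Big\}.
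\]
Since $r>d$ and $a>1$, we have $\iint|f||w|^2\les\|f\|_\cK\|w\|_X^2$. So we must show that $\|\p g_0\|_\cK\les\ep_0$.

The space $\cK$ is preserved by $W^{1,\infty}$ multipliers, by convolution with $L^1$ functions and by bi-Lipschitz changes of variable. It is preserved by the Riesz transforms because $\langle x\rangle^{ar}$ is an $A_r$ weight \cite[Chapter V]{St}. If $\mathsf c-I$ is small in $W^{1,\infty}$ and $\p\psi\in L^r$, the Neumann argument therefore shows that
\begin{equation}\label{ellK}
\dv(\mathsf c\,\p\psi)=\dv G\quad\Longrightarrow\quad\|\p\psi\|_\cK\les\|G\|_\cK .
\end{equation}
If $|f|\les|\p^2F_0|^2$, then $\|f\|_{l^1_0L^\infty}\les\ep_0^2$. For $Q\in\cQ_0$, the function $\p\Delta^{-1}(\chi_Qf)$ is locally in $W^{1,r}$ and decays, with its gradient, like $|x|^{1-d}$ away from $Q$. After applying $1-S_0$ it decays rapidly. Thus
\begin{equation}\label{potK}
\|(1-S_0)\p\Delta^{-1}f\|_\cK\les\ep_0^2,\qquad\text{and}\qquad\|\p\Delta^{-1}f\|_\cK\les\ep_0^2\ \text{ if }d\geq3 .
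\end{equation}
By \eqref{g0} we have $\dv(g_0^{-1}\p g_0)=\cB(0)$, so this settles the case $d\geq3$.

Let $d=2$ and $h=\bar g-I$. In this dimension the dyadic norms $Y_{0j}$ of \cite[Section 3]{HT2} control $2^{-|j|}\|\cdot\|_{L^1}$, by the Cauchy--Schwarz inequality on each cube. So the $Y^{lo}_0$ hypothesis implies
\begin{equation}\label{LF}
\|P_{\geq0}h\|_{L^1}+\sup_{j<0}2^{(2-\delta)j}\|P_jh\|_{L^1}\les\ep_0,
\end{equation}
and this is all that we use. Let $y$ be the harmonic coordinates. The Hodge dual of $dy^1$ is closed and co-closed, and it lies in $dx^2+\cA$. By uniqueness in \eqref{harm} it equals $dy^2$. Hence $g_0=e^{2\psi}I$ for some function $\psi$.

Return to the original coordinates, and let $K$ be the Gauss curvature. Then
\[
-\dv(\mathsf a\,\p\psi)=K\sqrt{\det\bar g}=\dv\omega,\qquad\omega=k\,\p h,
\]
where $k$ is a smooth function of $\bar g$; the second equality is the structure equation for the frame $\bar g^{-1/2}\p_x$. We apply \eqref{ellK} with
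\[
-G=S_0\omega+(1-S_0)\p\Delta^{-1}\big(K\sqrt{\det\bar g}\big).
\]
Since $|K|\les|\la_0|^2$, the second term is covered by \eqref{potK}. For the first, write
\[
\omega=k\,\p P_{<0}h+\p(kP_{\geq0}h)-(\p k)P_{\geq0}h .
\]
The operators $S_0$ and $S_0\p$ map $L^1$ to $\cK$, which handles the last two terms. For $j<0$, the kernel of $\p$ localized to frequency $2^j$ has $\cK$ norm $O(2^{(3-a-2/r)j})$. By \eqref{LF},
\[
\|\p P_{<0}h\|_\cK\les\ep_0\sum_{j<0}2^{(1+\delta-a-2/r)j}\les\ep_0 .
\]
So $\|\p\psi\|_\cK\les\ep_0$ in either system of coordinates. This proves (b).

\smallskip
Parts (a) and (b) contain the estimate of \cite[Theorem 9.1]{HT2}, which measures $g-I$ in a norm $\mathbf Y^{s+2}$. By its definition, that norm satisfies
\[
\|u\|_{\mathbf Y^{s+2}}^2\les\sum_{j\in\mathbb Z}2^{2\si_d\min(j,0)+2(s+2)\max(j,0)}\|P_ju\|_{l^1_{|j|}L^\infty L^2}^2\les\|u\|_{l^1Z^{s+2}}^2 .
\]
On functions independent of time it is bounded by the data norm $\mathbf Y_0^{s+2}$. Hence (a) gives $\|g-I\|_{\mathbf Y^{s+2}}\les\|g_0-I\|_{\mathbf Y_0^{s+2}}+\|\la_0\|_{H^s}$.

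\subsection{The linearized problem and the proof of Theorem~\ref{t:further}(c)}
Let $F$ be smooth, and let $v\in\bigcap_kC([0,1];H^k)$ solve $\p_tv=\cN'(F)v+f$. We claim that
\begin{equation}\label{linHs}
\|v\|_{L^\infty H^s}\les\|v(0)\|_{H^s}+\|f\|_{L^2H^s}.
\end{equation}
The normal part of \eqref{lin} is
\[
N(\p_t-V^\al\p_\al)v=J\big(\Delta_gv-2(v^\al\cdot F^\be)\la_{\al\be}\big)+Nf .
\]
Write $v=\omega+\zeta^\ga F_\ga$ with $\omega$ normal. By the Codazzi equation, $\zeta^\ga F_\ga$ contributes $\zeta^\ga J\nabla_\ga H$ to each side. What remains is
\[
(\nabla_t-J\Delta^\perp)\omega=(\omega\cdot\la^{\al\be})J\la_{\al\be}+Nf .
\]
As in the proof of \eqref{eq-g}, the functions $\zeta_\ga=v\cdot F_\ga$ solve
\[
\cP\zeta_\ga=\cR_0\,\p v+\cR_1\,v+f\cdot F_\ga .
\]
The terms containing $v$ on the right of these two equations are $O(\ep\|v\|_{H^s})$, in $H^s$ and in $H^{s-1}$ respectively. So Proposition~\ref{p:schr} and \eqref{H1} give \eqref{linHs}.

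Now let $F_0,\tilde F_0\in\cD_\ep$, and put $v_0=\tilde F_0-F_0$ and $\ell=S_0v_0$. If $\|v_0\|_*\geq\ep$, then (c) follows from Theorem~\ref{t:gauge}(i). Otherwise the data $F_0+\theta v_0$, $0\leq\theta\leq1$, lie in $\cD_{C\ep}$. Let $F^\theta$ be the corresponding solutions. By applying $S_{\leq j}$ to the data and passing to the limit at the end, we may assume that they are smooth.

By \eqref{diff-lo} and Theorem~\ref{t:gauge}(v), the function $v=F^{\theta+\tau}-F^\theta-\tau\ell$ is $O(\tau)$ in $L^2$ and is bounded in every $H^k$. By interpolation it is $O(\tau^{2/3})$ in every $H^k$, uniformly in $t$ and $\theta$. Therefore
\[
\p_tv=\cN'(F^\theta)v+\tau\cN'(F^\theta)\ell+O_{H^s}(\tau^{4/3}),\qquad v(0)=\tau(1-S_0)v_0 .
\]
Since $\|\cN'(F^\theta)\ell\|_{H^s}+\|(1-S_0)v_0\|_{H^s}\les\|v_0\|_*$, the bound \eqref{linHs} gives $\|v\|_{L^\infty H^s}\les\tau\|v_0\|_*+o(\tau)$. Sum over a partition of $[0,1]$ into steps of length $\tau$, and let $\tau\to0$. We obtain $\|\tilde F-F-\ell\|_{L^\infty H^s}\les\|v_0\|_*$, which implies (c). \qed

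\begin{thebibliography}{99}

\bibitem{ABITZ} T. Alazard, N. Burq, M. Ifrim, D. Tataru and C. Zuily, \emph{Nonlinear interpolation and the flow map for quasilinear equations}, arXiv:2410.06909.

\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin, \emph{Fourier Analysis and Nonlinear Partial Differential Equations}, Springer, 2011.

\bibitem{BS} J. L. Bona and R. Smith, \emph{The initial-value problem for the Korteweg--de Vries equation}, Philos. Trans. Roy. Soc. London Ser. A \textbf{278} (1975), 555--601.

\bibitem{DT} D. DeTurck, \emph{Deforming metrics in the direction of their Ricci tensors}, J. Differential Geom. \textbf{18} (1983), 157--162.

\bibitem{Doi} S. Doi, \emph{On the Cauchy problem for Schr\"odinger type equations and the regularity of solutions}, J. Math. Kyoto Univ. \textbf{34} (1994), 319--328.

\bibitem{He} F. H\'elein, \emph{Harmonic Maps, Conservation Laws and Moving Frames}, 2nd ed., Cambridge University Press, 2002.

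\bibitem{HT1} J. Huang and D. Tataru, \emph{Local well-posedness of skew mean curvature flow for small data in $d\geq4$ dimensions}, Comm. Math. Phys. \textbf{389} (2022), 1569--1645.

\bibitem{HT2} J. Huang and D. Tataru, \emph{Local well-posedness of the skew mean curvature flow for small data in $d\geq2$ dimensions}, Arch. Ration. Mech. Anal. \textbf{248} (2024); arXiv:2202.10632.

\bibitem{HT3} J. Huang and D. Tataru, \emph{Local well-posedness of the skew mean curvature flow for large data}, arXiv:2512.21634.

\bibitem{IT} M. Ifrim and D. Tataru, \emph{Local well-posedness for quasilinear problems: a primer}, arXiv:2008.05684.

\bibitem{Li} Z. Li, \emph{Global and local theory of skew mean curvature flows}, arXiv:2010.14011.

\bibitem{MMT1} J. L. Marzuola, J. Metcalfe and D. Tataru, \emph{Quasilinear Schr\"odinger equations I: Small data and quadratic interactions}, Adv. Math. \textbf{231} (2012), 1151--1172.

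\bibitem{MMT2} J. L. Marzuola, J. Metcalfe and D. Tataru, \emph{Quasilinear Schr\"odinger equations II: Small data and cubic nonlinearities}, Kyoto J. Math. \textbf{54} (2014), 529--546.

\bibitem{SZZ1} J. Shao, Z. Zhang and Y. Zhou, \emph{Global well-posedness in the critical Besov space of the skew mean curvature flow in $\R^d$: $d\geq3$}, arXiv:2611.39286.

\bibitem{SZZ2} J. Shao, Z. Zhang and Y. Zhou, \emph{A sharp regularity threshold for the skew mean curvature flow of surfaces near a plane}, arXiv:2612.50586.

\bibitem{So} C. Song, \emph{Local existence and uniqueness of skew mean curvature flow}, arXiv:1904.03822.

\bibitem{SS} C. Song and J. Sun, \emph{Skew mean curvature flow}, arXiv:1502.04525.

\bibitem{St} E. M. Stein, \emph{Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals}, Princeton University Press, 1993.

\bibitem{ZZ} Z. Zhang and Y. Zhou, \emph{On the almost optimal low regularity bounds for skew mean curvature flow in $\R^2$}, arXiv:2612.32821.

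\end{thebibliography}

\end{document}
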